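\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ghat}{\widehat{G}}
\newcommand{\lam}{\lambda}
\newcommand{\m}{\mathsf{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[The Lehmer constant of a connected group]
  {A Short Proof that Connected Groups\\ Have the Same Lehmer Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Lind deduced from Lawton's limit theorem that every nontrivial
  connected compact abelian group has the Lehmer constant of the
  circle. We give a short self-contained proof, which uses no
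  estimate for the set where a polynomial is small. It rests on
  the fact that a polynomial with all its roots in the closed
  unit disc is nondecreasing in modulus along radial rays leaving
  the disc.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a compact abelian group, $\mu$ its Haar probability
measure, and $\ghat$ its character group. An integer combination
of characters $f\in\ZZ[\ghat]$ has \textit{logarithmic Mahler
measure}
\begin{displaymath}
   \m_G(f)=\int_G\log|f|\,d\mu\in[-\infty,\infty).
\end{displaymath}
We write $\TT$ for the unit circle in the complex plane. When
$G=\TT^k$ the function $f$ is a Laurent polynomial in $k$
variables, and we drop the subscript from $\m_G$.

\begin{definition}[Lind \cite{Lind}]\label{def:lehmer-constant}
   The infimum of the positive values of $\m_G$ on $\ZZ[\ghat]$
   is called the \textit{Lehmer constant} $\lam(G)$.
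\end{definition}

Lehmer's question \cite{Lehmer} is whether $\lam(\TT)$ vanishes.
The main theorem of \cite{Lind} states that $\lam(G)=\lam(\TT)$
for every nontrivial connected~$G$. Its substance lies in the case
$G=\TT^k$, where Lind quotes Lawton's theorem \cite{Lawton} that
$\m(F)$ is a limit of measures $\m(F(z^{r_1},\dots,z^{r_k}))$.
Boyd \cite{Boyd2} had earlier obtained this as an iterated limit.

One half of the limit formula, that the upper limit is at most
$\m(F)$, follows quickly from equidistribution and is due to Boyd
\cite{Boyd1}. This half does not suffice, because the one-variable
measures might be zero, and then they say nothing about
$\lam(\TT)$. For the other half one must control the singularity
of the logarithm. Lawton does so by bounding the measure of the
set where a polynomial is small in terms of its number of
monomials, uniformly in the degree. The later treatments
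\cite{Dobrowolski}, \cite[Appendix~A]{DH}, and \cite[\S3]{BGMP}
also rely on bounds of this kind.

In Theorem \ref{thm:connected} we prove Lind's result using only
the easy half. Suppose that $\m(F)<\lam(\TT)$. Then for large $n$
the polynomial $F(z,z^n,\dots,z^{n^{k-1}})$ has measure zero, so
its modulus is nondecreasing along radial rays outside the unit
disc. This property survives a pointwise limit, and so holds for
$F$ in its last variable. Jensen's formula then removes that
variable without changing the measure.

Apart from Boyd's upper bound, which we reprove, two ideas here
have precedents. Boyd and Mossinghoff \cite[\S6]{BM} relate the
zeros of $F(z,z^n)$ outside the unit disc to those of $F(w,\cdot)$
with $|w|=1$. Alon, Cohen, and Vinzant \cite[\S3]{ACV} use almost
periodicity to transfer the absence of zeros from a dense line to
the whole torus. There are also proofs without the limit formula
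of the characterization of integer polynomials with $\m(F)=0$; see
\cite{Smyth} and, recently, \cite{Hajli}. These start from the
vanishing of $\m(F)$, which is what we have to establish.

\section{Preliminaries}\label{sec:preliminaries}

All integrals over tori are taken with respect to Haar probability
measure. For a nonzero complex polynomial
$g(z)=a\prod_j(z-\alpha_j)$, Jensen's formula reads
\begin{equation}\label{eqn:jensen}
   \int_\TT\log|g|=\log|a|+\sum_j\log\max\{1,|\alpha_j|\}.
\end{equation}
If $g$ has integer coefficients, every term on the right is
nonnegative.

\begin{lemma}\label{lem:rays}
   Let $g\in\ZZ[z]$ satisfy $\m(g)<\lam(\TT)$, and let
   $\zeta\in\TT$. Then $|g(\rho\zeta)|$ is a nondecreasing
   function of $\rho\ge1$.
\end{lemma}

\begin{proof}
   We may assume that $g\ne0$. The definition of $\lam(\TT)$
   gives $\m(g)\le0$, so by \eqref{eqn:jensen} every root $\alpha$
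   of $g$ has $|\alpha|\le1$. Each factor $|\rho\zeta-\alpha|$ is
   then nondecreasing for $\rho\ge1$, since its square has
   derivative
   $2\bigl(\rho-\operatorname{Re}(\alpha\bar\zeta)\bigr)\ge0$.
\end{proof}

The next lemma is a standard case of equidistribution; compare
\cite[Lemma~1]{Boyd1}. Fix $k$, and for $n\ge2$ put
\begin{displaymath}
   \gamma_n(z)=\bigl(z,z^n,\dots,z^{n^{k-1}}\bigr).
\end{displaymath}

\begin{lemma}\label{lem:digits}
   Every point of $\TT^k$ is the limit of a sequence
   $\gamma_n(\zeta_n)$ with $\zeta_n\in\TT$. Moreover,
   $\int_\TT\phi\circ\gamma_n\to\int_{\TT^k}\phi$ for every
   continuous function $\phi$ on $\TT^k$.
\end{lemma}

\begin{proof}
   Cut $\TT$ into $n$ half-open arcs at the $n$th roots of unity,
   and hence $\TT^k$ into $n^k$ equal boxes. For $s\in[0,1)$, the
   box containing $\gamma_n(e^{2\pi is})$ is the one indexed by
   the first $k$ digits of $s$ in base $n$. So the curve visits
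   every box, and spends time exactly $n^{-k}$ in each. The
   diameter of the boxes tends to zero and $\phi$ is uniformly
   continuous, so both statements follow.
\end{proof}

\section{Connected groups}\label{sec:connected}

We treat tori first, and then pass to the general case by duality.

\begin{lemma}\label{lem:torus}
   If $F\in\ZZ[z_1,\dots,z_k]$ is nonzero and $\m(F)<\lam(\TT)$,
   then $\m(F)=0$.
\end{lemma}

\begin{proof}
   We use induction on $k$. The case $k=1$ follows from
   \eqref{eqn:jensen} and the definition of $\lam(\TT)$. Let
   $k\ge2$, and put $g_n=F\circ\gamma_n\in\ZZ[z]$.

   By monotone convergence there is an $\epsilon>0$ with
   $\int_{\TT^k}\log(|F|+\epsilon)<\lam(\TT)$. This integrand is
   continuous, so for all large $n$ Lemma \ref{lem:digits} gives
   \begin{equation}\label{eqn:upper}
      \m(g_n)\le\int_\TT\log(|g_n|+\epsilon)<\lam(\TT).
   \end{equation}

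   Given $(w,u)\in\TT^{k-1}\times\TT$, choose $\zeta_n\in\TT$ with
   $\gamma_n(\zeta_n)\to(w,u)$. Let $\rho\ge1$. Multiplying
   $\zeta_n$ by $\rho^{1/n^{k-1}}$ multiplies the $j$th coordinate
   of $\gamma_n(\zeta_n)$ by $\rho^{1/n^{k-j}}$, which equals
   $\rho$ for $j=k$ and tends to $1$ for $j<k$. Hence
   \begin{equation}\label{eqn:limit}
      F(w,\rho u)=\lim_{n\to\infty}
      g_n\bigl(\rho^{1/n^{k-1}}\zeta_n\bigr).
   \end{equation}
   By \eqref{eqn:upper} and Lemma \ref{lem:rays}, it follows that
   $|F(w,\rho u)|$ is nondecreasing for $\rho\ge1$.

   Let $A\in\ZZ[z_1,\dots,z_{k-1}]$ be the leading coefficient of
   $F$ as a polynomial in $z_k$. Since $A$ is a nonzero
   polynomial, $A(w)\ne0$ for almost every $w\in\TT^{k-1}$. For
   such $w$ the polynomial $F(w,\cdot)$ is nonzero. It has no root
   $\rho u$ with $\rho>1$ and $u\in\TT$, since by monotonicity it
   would then vanish on the whole segment from $u$ to $\rho u$.
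   Thus \eqref{eqn:jensen} gives
   \begin{displaymath}
      \int_\TT\log|F(w,u)|\,du=\log|A(w)|.
   \end{displaymath}
   As $\log|F|$ is bounded above on $\TT^k$, we may integrate over
   $w$ by Fubini's theorem to get $\m(F)=\m(A)$. So
   $\m(A)<\lam(\TT)$, and $\m(F)=\m(A)=0$ by induction.
\end{proof}

\begin{theorem}[Lind]\label{thm:connected}
   Every nontrivial connected compact abelian group $G$ satisfies
   $\lam(G)=\lam(\TT)$.
\end{theorem}

\begin{proof}
   We reduce to tori as in \cite{Lind}. The group $\ghat$ is
   nontrivial because characters separate points. It is
   torsion-free because a character of finite order has a finite
   connected image.

   Let $\chi_1,\dots,\chi_k\in\ghat$ be multiplicatively
   independent, and consider the map
   $\pi=(\chi_1,\dots,\chi_k)\colon G\to\TT^k$. Each nontrivial
   character of $\TT^k$ pulls back to a nontrivial character of
   $G$, whose integral is zero. So the image of $\mu$ under $\pi$
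   has the Fourier coefficients of Haar measure, and therefore
   equals it. Thus
   \begin{equation}\label{eqn:pullback}
      \m_G(F\circ\pi)=\m(F)\qquad
      \text{for all }F\in\ZZ[z_1^{\pm1},\dots,z_k^{\pm1}].
   \end{equation}
   Taking $k=1$ and any nontrivial $\chi_1$ shows that
   $\lam(G)\le\lam(\TT)$.

   Conversely, suppose that $f\in\ZZ[\ghat]$ has positive measure.
   Its characters lie in a nontrivial finitely generated subgroup
   of $\ghat$. Being torsion-free, this subgroup has a basis
   $\chi_1,\dots,\chi_k$, and so $f=F\circ\pi$ for some nonzero
   integer Laurent polynomial $F$. Multiplying $f$ by a character
   does not change $|f|$, so we may take $F$ to be a polynomial.
   By \eqref{eqn:pullback} we have $\m(F)=\m_G(f)>0$, and Lemma
   \ref{lem:torus} forces $\m_G(f)\ge\lam(\TT)$. Hence
   $\lam(G)\ge\lam(\TT)$.
\end{proof}

\begin{example}\label{exam:trinomial}
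   To illustrate \eqref{eqn:limit}, take $F=1+z_1+z_2$ and
   $(w,u)=(1,-1)$. Then $g_n=1+z+z^n$, and with
   $\zeta_n=e^{\pi i/n}$ we have
   \begin{displaymath}
      g_n(\rho^{1/n}\zeta_n)=1+\rho^{1/n}e^{\pi i/n}-\rho
      \longrightarrow 2-\rho=F(1,-\rho).
   \end{displaymath}
   So $|g_n(2^{1/n}\zeta_n)|<|g_n(\zeta_n)|$ for large $n$. These
   two values already show that $g_n$ has a root outside the unit
   disc, and hence that $\m(g_n)>0$.
\end{example}

\begin{remark}\label{rem:lawton}
   The proof never bounds $\m(g_n)$ from below in terms of
   $\m(F)$, so it does not recover Lawton's limit formula. The
   only function to which it applies equidistribution is the
   continuous function $\log(|F|+\epsilon)$, and it does not
   assume that $\log|F|$ is integrable.
\end{remark}

\begin{remark}\label{rem:disconnected}
   The other general result of \cite{Lind}, that $\lam(G)=0$ when
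   $G$ has infinitely many components, already has a direct proof
   there, which we recall for completeness. Such a group has
   finite quotients of arbitrarily large order $q$. The sum of the
   nontrivial characters of one of these, viewed as a function on
   $G$, equals $q-1$ on a set of measure $1/q$ and $-1$ elsewhere.
   Its Mahler measure $q^{-1}\log(q-1)$ is positive for $q\ge3$
   and tends to zero.
\end{remark}

\end{document}
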